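# The regularity threshold for first-order criteria of stochastic invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abi Jaber, Bouchard and Illand characterized the stochastic invariance of an arbitrary closed subset of $\mathbb R^d$ through its first-order normals, assuming that the covariance $C=\sigma\sigma^\top$ is of class $C^{1,1}$. We prove that their theorem holds verbatim when $C$ is merely differentiable at boundary points. For locally Lipschitz $C$, it holds almost everywhere on the normal bundle. With an averaged difference quotient in place of the derivative, it holds whenever $C$ is Hölder of exponent greater than $\sqrt3-1$, or $\sigma$ is Hölder of exponent greater than $(\sqrt5-1)/2$. Counterexamples show that both exponents, and the Lipschitz threshold, are sharp.

## 1. Setting and known results

Let $D\subset\mathbb R^d$ be closed and nonempty. Let $b:\mathbb R^d\to\mathbb R^d$ and $\sigma:\mathbb R^d\to\mathbb R^{d\times m}$ be continuous with at most linear growth. Let $C$ be a continuous field of symmetric matrices on $\mathbb R^d$ with $C=\sigma\sigma^\top$ on $D$. The set $D$ is *invariant* if, for every $x\in D$, the equation
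$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x,$$
has a weak solution that stays in $D$ for all times.

The normal cone and the proximal normal cone at $x\in D$ are
$$N(x)=\{u:\langle u,y-x\rangle\le o(|y-x|)\text{ as }D\ni y\to x\},$$
$$N^p(x)=\{u:\text{for some }\kappa\ge 0,\ \langle u,y-x\rangle\le\kappa|y-x|^2\text{ for all }y\in D\}\subset N(x).$$
In the second definition it suffices to consider $y$ near $x$. We write $\mathcal N=\{(x,u):x\in D,\ u\in N^p(x)\}$.

Let $C(x)^+$ be the Moore–Penrose inverse. Then $P_x=C(x)C(x)^+$ is the orthogonal projection onto $E_x=\operatorname{range}C(x)$. If $C$ has a derivative $w\mapsto C'(x)[w]$ at $x$, put
$$\Gamma(x)=\sum_{j=1}^dC'(x)[P_xe_j]\,e_j=\sum_{j=1}^d DC^j(x)\,(CC^+)^j(x),$$
where superscripts denote columns.

**Theorem (Abi Jaber–Bouchard–Illand [2]).** *If $C\in C^{1,1}_{\rm loc}(\mathbb R^d)$, then $D$ is invariant if and only if*
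$$C(x)u=0\quad\text{and}\quad\langle u,b(x)-\tfrac12\Gamma(x)\rangle\le0\tag{1}$$
*for all $x\in D$ and $u\in N(x)$.*

This extends the Stratonovich-drift criterion of Da Prato and Frankowska [9], reproved in [7], which requires $\sigma\in C^{1,1}$. Abi Jaber [1] added jumps. In 2026, Abi Jaber and Tappe [3] extended the criterion to Hilbert spaces, using proximal normals and assuming that $C$ or $\sigma$ is of class $C^2$.

For rougher coefficients, there are criteria that use second-order information on $D$, such as [4] and the maximum principle (F1) below. There are also results for special sets, such as convex cones [14] and manifolds [5]. To my knowledge, $C^{1,1}$ is the weakest regularity of $C$ under which a criterion using only first-order normals has been proved for arbitrary closed sets.

## 2. New results

We say that $C$ is *differentiable at $x$ relative to $D$* if $C(y)=C(x)+C'(x)[y-x]+o(|y-x|)$ as $D\ni y\to x$, for some linear map $C'(x)$ with symmetric values. If there are several such maps, any of them may be used.

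**Theorem 1 (differentiable covariance).** *Suppose that $C$ is differentiable relative to $D$ at each point of $\partial D$. The following are equivalent.*

1. *$D$ is invariant.*
2. *Condition (1) holds for all $x\in\partial D$ and $u\in N(x)$.*
3. *Condition (1) holds for all $x\in\partial D$ and $u\in N^p(x)$.*

The derivative need not be continuous or locally bounded. Necessity at a point uses differentiability at that point only.

If $\sigma$ is differentiable at $x$ and $\sigma(x)^\top u=0$, then $C'[w]u=\sigma\,\sigma'[w]^\top u$. Since $P_x\sigma(x)=\sigma(x)$, taking traces gives $\langle u,\Gamma\rangle=\sum_j\langle u,D\sigma^j\sigma^j\rangle$. So the criterion of [9], without controls, holds for every differentiable $\sigma$.

The next results use the tangency condition
$$C(x)u=0\quad\text{for all }(x,u)\in\mathcal N,\tag{T}$$
which is always necessary for invariance (Section 3).

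Suppose that the map $E_x\ni w\mapsto C(x+w)u$ is differentiable at $0$, with differential $T:E_x\to\mathbb R^d$. We then say that the *tangential divergence*
$$\delta(x,u)=\operatorname{Tr}(TP_x)$$
exists. If $C$ is differentiable at $x$, then $\delta(x,u)=\langle u,\Gamma(x)\rangle$. Let $\mathcal H^d$ be $d$-dimensional Hausdorff measure on $\mathbb R^{2d}$.

**Theorem 2 (Lipschitz covariance).** *Suppose that $C$ is locally Lipschitz and that (T) holds. Then $\delta$ exists $\mathcal H^d$-almost everywhere on $\mathcal N$, and the following are equivalent.*

1. *$D$ is invariant.*
2. *$\langle u,b(x)\rangle\le\frac12\delta(x,u)$ at every $(x,u)\in\mathcal N$ where $\delta$ exists.*
3. *$\langle u,b(x)\rangle\le\frac12\delta(x,u)$ for $\mathcal H^d$-almost every $(x,u)\in\mathcal N$.*

This covers every locally Lipschitz $\sigma$, and also square roots of Lipschitz covariances.

Below Lipschitz regularity we use difference quotients. For $x\in D$, let $G$ be a centered Gaussian vector with covariance $C(x)$, and set
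$$\delta_\varepsilon(x,u)=2\int_0^1\mathbb E\left[\Big\langle\frac{C(x+s\varepsilon G)-C(x)}{\varepsilon}\,u,\ C(x)^+G\Big\rangle\mathbf 1_{\{|\varepsilon G|\le1\}}\right]ds.$$
Apart from the pair $(x,u)$, this expression does not involve $D$. If $\delta(x,u)$ exists, dominated convergence gives
$$\lim_{\varepsilon\to0}\delta_\varepsilon(x,u)=\mathbb E\langle TG,C(x)^+G\rangle=\delta(x,u).\tag{2}$$

Write $F\in c^\alpha_{\rm loc}$ if $|F(y)-F(z)|=o(|y-z|^\alpha)$ as $|y-z|\to0$, uniformly on compact subsets of $\mathbb R^d$. This class contains all locally $\beta$-Hölder maps with $\beta>\alpha$.

**Theorem 3 (Hölder covariance).** *Assume one of the following.*

- *(a) $C\in c^{\sqrt3-1}_{\rm loc}$.*
- *(b) $\sigma\in c^{(\sqrt5-1)/2}_{\rm loc}$ and $C=\sigma\sigma^\top$ on $\mathbb R^d$.*
- *(c) For some $\gamma\in(0,1]$, $\sigma$ is locally $\gamma$-Hölder on $D$ and $C\in c^{1/(1+\gamma)}_{\rm loc}$.*

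*Then the following are equivalent.*

1. *$D$ is invariant.*
2. *(T) holds and $\langle u,b(x)\rangle\le\frac12\liminf_{\varepsilon\to0}\delta_\varepsilon(x,u)$ on $\mathcal N$.*
3. *(T) holds and $\langle u,b(x)\rangle\le\frac12\limsup_{\varepsilon\to0}\delta_\varepsilon(x,u)$ on $\mathcal N$.*

**Theorem 4 (sharpness).**

*(a) Let $\frac{\sqrt3-1}2\le\gamma\le\frac{\sqrt5-1}2$. In dimension $5$ there are a constant $b$, a locally $\gamma$-Hölder $\sigma$ of linear growth such that $C=\sigma\sigma^\top$ is locally $\frac1{1+\gamma}$-Hölder, an invariant closed set $D\ni0$, and $u\in N^p(0)$, such that*
$$E_0\subset D,\qquad C(w)u=0\ \text{ for all }w\in E_0,\qquad\langle u,b\rangle>0.$$
*In particular, $\delta(0,u)=\delta_\varepsilon(0,u)=0$ and the drift inequality fails.*

*(b) Let $0<\alpha<1$. There are a closed convex set $D\subset\mathbb R^2$ and a bounded $\alpha$-Hölder $\sigma$ such that, with $b=0$ and $C=\sigma\sigma^\top$, both (T) and statement 2 of Theorem 2 hold, but $D$ is not invariant.*

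At the endpoints of part (a), the example has $C\in C^{\sqrt3-1}_{\rm loc}$ and $\sigma\in C^{(\sqrt5-1)/2}_{\rm loc}$ respectively. Thus Theorem 3(a) and (b) become false if $o$ is replaced by $O$ in the Hölder condition. The failure persists for any notion of tangential divergence that is zero when $C(\cdot)u$ vanishes identically on $x+E_x$. I do not claim that these two exponents are optimal in dimensions $d\le4$.

**Method.** Sufficiency in Theorems 1 and 3 uses integral curves of the columns of $C$, as in [2, 9]. The necessity proof is new. We run the diffusion for a short time, then undo its Gaussian displacement by following an integral curve backwards inside $D$. This is in the spirit of the Doss–Sussmann transformation [10, 13], but needs neither uniqueness nor differentiability of a flow. It replaces the spectral decompositions and double stochastic integrals of [2]. Theorem 2 also uses linear perturbations together with Alexandrov's theorem, a device due to Jensen [12].

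## 3. Tools

Let $L\phi=\langle b,\nabla\phi\rangle+\frac12\operatorname{Tr}(C\nabla^2\phi)$. We use four standard facts.

**(F1) Maximum principle.** $D$ is invariant if and only if $L\phi(x)\le0$ whenever $\phi\in C^2(\mathbb R^d)$ has a local maximum relative to $D$ at $x\in D$.

Necessity follows from Itô's formula. Sufficiency follows from [11, Theorem 4.5.4]. The deduction is the proof of [2, Proposition 4.2], which, given the maximum principle, uses only continuity and linear growth.

**(F2) Nagumo's theorem** [8, Chapter 4, Section 2]. Let $V$ be a bounded continuous vector field with $\langle V(x),u\rangle\le0$ on $\mathcal N$. Then from every point of $D$ there starts a solution $c:[0,\infty)\to D$ of $\dot c=V(c)$.

**(F3) Alexandrov's theorem** [15, Theorem 14.25]. Let $g:\mathbb R^d\to\mathbb R$ be convex. For Lebesgue-almost every $p$, the subdifferential $\partial g(p)$ is a single point $x$, and there is a symmetric matrix $A\ge0$ such that
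$$\sup_{y\in\partial g(p+q)}|y-x-Aq|=o(|q|).$$

**(F4)** [6, Theorem X.1.1]. For symmetric matrices $A,B\ge0$, we have $\|A^{1/2}-B^{1/2}\|\le\|A-B\|^{1/2}$.

By (F1), invariance depends only on $b$ and $C$ restricted to $D$. We may therefore replace $\sigma$ by $(\sigma\sigma^\top)^{1/2}$. Note also that $\nabla\phi(x)\in N^p(x)$ in the situation of (F1).

**Invariance implies (T).** Let $u\in N^p(x)$, with constant $\kappa$, and let $\psi(y)=\langle u,y-x\rangle-\kappa|y-x|^2$. For each $\lambda>0$, the function $\psi+\lambda\psi^2$ has a local maximum relative to $D$ at $x$. Hence $L\psi(x)+\lambda\langle C(x)u,u\rangle\le0$ for all $\lambda>0$. Since $C(x)\ge0$, this forces $C(x)u=0$.

When working at a given point of $D$, we translate it to $0$. We then write $C_0=C(0)$ and $E=E_0$, and let $G$ be centered Gaussian with covariance $C_0$. Constants $K$ may change from line to line, but never depend on the small parameters $\varepsilon$ and $\eta$. Constants $K_\eta$ may depend on $\eta$.

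The next two lemmas assume that, for some $\gamma\in(0,1]$,
$$\|\sigma(y)-\sigma(0)\|\le K|y|^\gamma\quad\text{for }y\in D\text{ near }0.\tag{3}$$

**Lemma 5 (curves).** *Assume (T) and (3). Let $y\in D$ and $w\in E$ with $|y|+|w|$ sufficiently small, and let $s_0\in\{0,1\}$. There is a $C^1$ curve $c:[0,1]\to D$ such that*
$$c(s_0)=y,\qquad\dot c=C(c)C_0^+w,\qquad|c(s)-y-(s-s_0)w|\le K(|y|+|w|)^{1+\gamma}.$$

*Proof.* Let $\chi$ be continuous, compactly supported and equal to $1$ on the unit ball. Put $V(z)=\chi(z)C(z)C_0^+w$. By (T) and the symmetry of $C$, we have $\langle V(z),u\rangle=0$ for all $(z,u)\in\mathcal N$. If $s_0=0$, apply (F2) to $V$. If $s_0=1$, apply it to $-V$ and reverse time.

Since $|V|\le K|w|$, the curve satisfies $|c(s)|\le K(|y|+|w|)$. In particular, $\chi(c)=1$. Since $C_0C_0^+w=w$, (3) gives
$$|\dot c-w|=|(C(c)-C_0)C_0^+w|\le K(|y|+|w|)^\gamma|w|.$$
Integrating gives the claim. ∎

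**Lemma 6 (moments).** *Assume (3). Let $0<\varepsilon\le1$, and let $(X,W)$ be a $D$-valued solution starting from a point $a$ with $|a|\le2\varepsilon$. Put*
$$w=\sigma(0)W_{\varepsilon^2},\qquad\xi=X_{\varepsilon^2}-a-w,\qquad\rho=\varepsilon+|w|+|\xi|^{1/(1+\gamma)}.$$
*Then $w\in E$ has the law of $\varepsilon G$. Uniformly in $a$ and in the choice of solution,*
$$\mathbb E\rho^4\le K\varepsilon^4,\qquad\mathbb E\xi=\varepsilon^2b(0)+o(\varepsilon^2).$$

*Proof.* The first assertion is clear. Linear growth gives the standard estimate $\mathbb E|X_s-a|^4\le Ks^2$ for $s\le1$. Hence $\mathbb E|X_s|^4\le K\varepsilon^4$ for $s\le\varepsilon^2$.

By (3) and linear growth, $\|\sigma(y)-\sigma(0)\|\le K(|y|^\gamma+|y|)$ on all of $D$. Therefore $\mathbb E\|\sigma(X_s)-\sigma(0)\|^4\le K\varepsilon^{4\gamma}$ for $s\le\varepsilon^2$. Now
$$\xi=\int_0^{\varepsilon^2}b(X_s)\,ds+\int_0^{\varepsilon^2}(\sigma(X_s)-\sigma(0))\,dW_s.$$
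The Burkholder–Davis–Gundy inequality gives $\mathbb E|\xi|^4\le K\varepsilon^{4(1+\gamma)}$. Jensen's inequality then gives $\mathbb E\rho^4\le K\varepsilon^4$.

Finally, for each $\eta>0$ we have $|b(y)-b(0)|\le\eta+K_\eta|y|$. Hence $|\mathbb E\xi-\varepsilon^2b(0)|\le\varepsilon^2(\eta+K_\eta\varepsilon)$. ∎

## 4. Proof of Theorem 1

Take $\sigma=C^{1/2}$ on $D$, and work at a boundary point $0$. Differentiability and (F4) give (3) with $\gamma=\frac12$. Write $C'=C'(0)$. Since $\mathbb E[G(C_0^+G)^\top]=P_0$, we have
$$\mathbb E\big[C'[G]C_0^+G\big]=\Gamma(0).\tag{4}$$
The implication 2 ⇒ 3 is trivial.

**3 ⇒ 1.** Condition (T) holds, because normals at interior points vanish. We verify (F1). At an interior local maximum, $L\phi\le0$ is clear. So let $\phi$ have a local maximum relative to $D$ at $0\in\partial D$, and put $u=\nabla\phi(0)$ and $v=\nabla^2\phi(0)$. By (T), $u\perp E$.

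For small $w\in E$, take the curve of Lemma 5 with $c(0)=0$. Then $c(s)=sw+o(|w|)$ uniformly in $s$, and so
$$c(1)=\int_0^1C(c(s))C_0^+w\,ds=w+\tfrac12C'[w]C_0^+w+o(|w|^2).$$
It follows that
$$0\ge\phi(c(1))-\phi(0)=\tfrac12\big(\langle u,C'[w]C_0^+w\rangle+\langle vw,w\rangle\big)+o(|w|^2).$$
The quadratic form in parentheses is therefore nonpositive on $E$. Evaluating it at $G$ and using (4) gives $\operatorname{Tr}(vC_0)\le-\langle u,\Gamma(0)\rangle$. Hence $L\phi(0)\le\langle u,b(0)-\frac12\Gamma(0)\rangle\le0$.

**1 ⇒ 2.** Condition (T) holds by Section 3. Let $u\in N(0)$ and fix $\eta\in(0,1)$.

*Step 1: a nearby proximal normal.* Choose $r_0\in(0,1)$ such that $\langle u,y\rangle\le\eta|y|/2$ on $D_0=D\cap\overline B(0,r_0)$. For $0<\varepsilon<r_0/2$, let $a$ maximize
$$\Phi(y)=\langle u,y\rangle-\eta\sqrt{|y|^2+\varepsilon^2}$$
over $D_0$. From $-\eta\varepsilon=\Phi(0)\le\Phi(a)\le-\eta|a|/2$ we get $|a|\le2\varepsilon$.

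Put $n=\nabla\Phi(a)$, so that $|n-u|\le\eta$. Since $\|\nabla^2\Phi\|\le\eta/\varepsilon$,
$$\langle n,z-a\rangle\le\frac\eta{2\varepsilon}|z-a|^2\qquad(z\in D_0).\tag{5}$$
Thus $n\in N^p(a)$, and (T) gives $|C(a)u|\le K\eta$. Letting $\varepsilon\to0$ and then $\eta\to0$ proves $C_0u=0$.

*Step 2: a deterministic inequality.* Keep $\eta,\varepsilon,a,n$ as above. For arbitrary $y\in D$ and $w\in E$, put
$$\xi=y-a-w,\qquad\rho=\varepsilon+|w|+|\xi|^{2/3}.$$
We claim that
$$\big\langle n,\ \xi-C'[a+\tfrac12w]C_0^+w\big\rangle\le\eta\rho^2+K\eta\,\frac{\rho^3}\varepsilon+K_\eta\rho^4.\tag{6}$$

Suppose first that $\rho$ is small. Then $|y|\le2\rho$. Take the curve of Lemma 5 with $c(1)=y$. Since $y-(1-s)w=a+sw+\xi$,
$$|c(s)-a-sw|\le K\rho^{3/2}.$$
Differentiability at $0$ now gives $C(c(s))=C_0+C'[a+sw]+o(\rho)$, uniformly in all the parameters. So the point $z=c(0)\in D$ satisfies $|z-a|\le K\rho^{3/2}$ and
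$$z-a=y-a-\int_0^1C(c(s))C_0^+w\,ds=\xi-C'[a+\tfrac12w]C_0^+w+o(\rho^2).$$
Inserting this in (5) proves (6) for $\rho\le r$, where $r>0$ depends on $\eta$ but not on $\varepsilon$. For $\rho>r$, the left side of (6) is at most $K(\rho^{3/2}+\rho^2)\le K_\eta\rho^4$. This proves the claim.

*Step 3: expectation.* Take a $D$-valued solution starting from $a$. Apply (6) with $y=X_{\varepsilon^2}$ and $w=\sigma(0)W_{\varepsilon^2}$. The curves do not appear in (6), so no measurable selection is needed. Taking expectations, and using $\mathbb Ew=0$, (4) and Lemma 6, we obtain
$$\varepsilon^2\langle n,b(0)-\tfrac12\Gamma(0)\rangle\le K\eta\varepsilon^2+K_\eta\varepsilon^4+o(\varepsilon^2).$$
Divide by $\varepsilon^2$, use $|n-u|\le\eta$, and let $\varepsilon\to0$. This gives $\langle u,b(0)-\frac12\Gamma(0)\rangle\le K\eta$. Since $\eta$ is arbitrary, (1) holds. ∎

## 5. Proof of Theorem 3

Case (a) reduces to (c). Indeed, take $\sigma=C^{1/2}$ on $D$ and $\gamma=(\sqrt3-1)/2$. Then $\sigma$ is locally $\gamma$-Hölder on $D$ by (F4), and $1/(1+\gamma)=\sqrt3-1$. Case (b) reduces to (c) with $\gamma=(\sqrt5-1)/2$, which satisfies $\gamma=1/(1+\gamma)$.

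So assume (c). Each of the three statements implies (T), so we assume (T) as well.

Let $0\in D$ and $u\in N^p(0)$. Define a bounded function on $E$ by
$$h(w)=\mathbf 1_{\{|w|\le1\}}\int_0^1\langle C(sw)u,C_0^+w\rangle\,ds.$$
Since $C_0u=0$,
$$\mathbb E\,h(\varepsilon G)=\tfrac12\varepsilon^2\delta_\varepsilon(0,u).\tag{7}$$

The Hölder assumption on $C$ is used in the following way. Suppose that $w\in E$, $|w|\le\rho$, and that a curve satisfies
$$\dot c=C(c)C_0^+w,\qquad|c(s)-sw|\le K\rho^{1+\gamma}\quad(0\le s\le1).\tag{8}$$
Because $C\in c_{\rm loc}^{1/(1+\gamma)}$, we have $\|C(c(s))-C(sw)\|=o(\rho)$ uniformly as $\rho\to0$. Hence
$$\langle u,c(1)-c(0)\rangle=\int_0^1\langle C(c(s))u,C_0^+w\rangle\,ds=h(w)+o(\rho^2).\tag{9}$$

**1 ⇒ 2.** For $y\in D$, $w\in E$ and $\varepsilon>0$, put $\xi=y-w$ and $\rho=\varepsilon+|w|+|\xi|^{1/(1+\gamma)}$. If $\rho$ is small, the curve of Lemma 5 with $c(1)=y$ satisfies (8). Since $u$ is a proximal normal and $c(0)\in D$,
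$$\langle u,c(0)\rangle\le\kappa|c(0)|^2\le K\rho^{2+2\gamma}.$$
Also $u\perp w$. So (9) yields $\langle u,\xi\rangle=\langle u,y\rangle\le h(w)+o(\rho^2)$.

Since $h$ is bounded and $|\xi|\le\rho^{1+\gamma}$, it follows that, for each $\eta>0$ and without any restriction on $\rho$,
$$\langle u,\xi\rangle\le h(w)+\eta\rho^2+K_\eta\rho^4.$$
Insert the random variables of Lemma 6 with $a=0$, and take expectations. By (7),
$$\langle u,b(0)\rangle\le\tfrac12\delta_\varepsilon(0,u)+K\eta+K_\eta\varepsilon^2+o(1).$$
Take the lower limit as $\varepsilon\to0$, and then let $\eta\to0$.

**2 ⇒ 3** is trivial.

**3 ⇒ 1.** Let $\phi\in C^2$ have a local maximum relative to $D$ at $0$, and put $u=\nabla\phi(0)$ and $v=\nabla^2\phi(0)$. For small $w\in E$, the curve of Lemma 5 with $c(0)=0$ satisfies (8) with $\rho=|w|$. By (9),
$$0\ge\phi(c(1))-\phi(0)=h(w)+\tfrac12\langle vw,w\rangle+o(|w|^2).$$
Thus, for each $\eta>0$ and all $w\in E$,
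$$h(w)+\tfrac12\langle vw,w\rangle\le\eta|w|^2+K_\eta|w|^4.$$
Taking $w=\varepsilon G$ and using (7) gives $\limsup_{\varepsilon\to0}\delta_\varepsilon(0,u)\le-\operatorname{Tr}(vC_0)$. Statement 3 now gives $L\phi(0)\le0$, and (F1) applies. ∎

## 6. Proof of Theorem 2

The key point is that (T) forces $C(\cdot)u$ to be differentiable in the directions that are needed.

**Lemma 7.** *Assume (T), and let $C$ be locally Lipschitz. Let $\phi\in C^2(\mathbb R^d)$, and let $B$ be a closed ball meeting $D$. The following holds for Lebesgue-almost every $p\in\mathbb R^d$. The function $\phi+\langle p,\cdot\rangle$ has a unique maximizer $x$ on $D\cap B$. If $x$ is interior to $B$, then $u=\nabla\phi(x)+p$ belongs to $N^p(x)$, $\delta(x,u)$ exists, and*
$$\delta(x,u)\le-\operatorname{Tr}\big(C(x)\nabla^2\phi(x)\big).$$

*Proof.* The function
$$g(p)=\max_{y\in D\cap B}\big(\phi(y)+\langle p,y\rangle\big)$$
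is finite and convex, and every maximizer belongs to $\partial g(p)$. Take $p$, $x$ and $A$ as in (F3). Then $x$ is the unique maximizer. Suppose that it is interior to $B$, so that $u\in N^p(x)$. Put $v=\nabla^2\phi(x)$.

For small $q$, choose a maximizer $x_q$ corresponding to $p+q$. By (F3), $x_q=x+Aq+o(|q|)$. In particular, $x_q$ is interior to $B$, so
$$u_q=\nabla\phi(x_q)+p+q=u+(I+vA)q+o(|q|)$$
belongs to $N^p(x_q)$. By (T), $C(x_q)u_q=0$. The Lipschitz property gives $C(x_q)=C(x+Aq)+o(|q|)$. Therefore
$$C(x+Aq)u=-C(x)(I+vA)q+o(|q|).\tag{10}$$

For $q\in\ker A$, the left side of (10) is $C(x)u=0$. So $C(x)q=o(|q|)$ on $\ker A$, which means $\ker A\subset\ker C(x)$. Both matrices are symmetric, and hence $E_x\subset\operatorname{range}A$.

For $w\in E_x$, we may therefore take $q=A^+w$ in (10). This gives
$$C(x+w)u=-C(x)(A^++v)w+o(|w|).$$
Thus $\delta(x,u)$ exists and equals $-\operatorname{Tr}(C(x)A^+)-\operatorname{Tr}(C(x)v)$. Finally, $\operatorname{Tr}(C(x)A^+)\ge0$, because both factors are positive semidefinite. ∎

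**Existence almost everywhere.** The set $\mathcal N$ is the union over $k\in\mathbb N$ of the sets
$$\mathcal N_k=\{(x,u):x\in D,\ |x|<k,\ \langle u,y-x\rangle\le k|y-x|^2\text{ for all }y\in D\}.$$
Fix $k$. Let $\phi(y)=-(k+1)|y|^2$, $B=\overline B(0,k)$, and $\pi(x,u)=u+2(k+1)x$. For $(x,u)\in\mathcal N_k$ and $p=\pi(x,u)$, we have $u=\nabla\phi(x)+p$. Moreover, for $y\in D$,
$$\phi(y)+\langle p,y\rangle-\phi(x)-\langle p,x\rangle=\langle u,y-x\rangle-(k+1)|y-x|^2\le0.$$
By Lemma 7, $\delta(x,u)$ exists unless $\pi(x,u)$ lies in a fixed Lebesgue-null set.

Two points of $\mathcal N_k$ satisfy $\langle u-u',x-x'\rangle\ge-2k|x-x'|^2$. Hence
$$\langle\pi(x,u)-\pi(x',u'),x-x'\rangle\ge2|x-x'|^2.$$
So $\pi$ is injective on $\mathcal N_k$, with a Lipschitz inverse. The exceptional part of $\mathcal N_k$ is therefore $\mathcal H^d$-null.

**1 ⇒ 2** follows from Theorem 3(a) and (2).

**2 ⇒ 3** follows from existence almost everywhere.

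**3 ⇒ 1.** Let $\phi\in C^2$ have a local maximum relative to $D$ at $x_0$. Subtracting $|y-x_0|^4$ does not change $L\phi(x_0)$. We may thus assume that $x_0$ is the unique maximizer on $D\cap B$, for a closed ball $B$ centered at $x_0$.

Let $Z\subset\mathcal N$ be the exceptional set in statement 3. Its image under the locally Lipschitz map $(x,u)\mapsto u-\nabla\phi(x)$ is Lebesgue-null in $\mathbb R^d$. Choose $p_j\to0$ outside this image and outside the null set of Lemma 7.

The corresponding maximizers $x_j$ converge to $x_0$ by compactness. With $u_j=\nabla\phi(x_j)+p_j$, we have $(x_j,u_j)\in\mathcal N\setminus Z$ for large $j$. By Lemma 7,
$$L\phi(x_j)+\langle p_j,b(x_j)\rangle\le\langle u_j,b(x_j)\rangle-\tfrac12\delta(x_j,u_j)\le0.$$
In the limit, $L\phi(x_0)\le0$, and (F1) applies. ∎

## 7. Proof of Theorem 4

### Part (a)

**Construction.** Use coordinates $(x,y,z)\in\mathbb R\times\mathbb R^3\times\mathbb R$. Put $p=1+\gamma\in(1,2)$ and $M=288$. The assumption on $\gamma$ says exactly that
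$$\gamma\le1/p\le2\gamma.\tag{11}$$
For $(x,y)\ne0$, define
$$\theta=\frac{|x|^p}{\sqrt{|x|^{2p}+|y|^2}}\in[0,1],\qquad f(x,y)=x^2(\theta-1),$$
and set $f(0,0)=0$. The function $f$ is continuous. It is $C^2$ off the origin, because $2+p>2$ and $2p>2$.

Let $\mu=2+p(1-\theta^2)\in[2,4]$. Using $x\,\partial_x\theta=p\theta(1-\theta^2)$, we compute
$$F_0:=\partial_xf=x(\theta\mu-2),\qquad F_1:=M|x|^\gamma\nabla_yf=-\frac{M|x|^{2p+1}\,y}{(|x|^{2p}+|y|^2)^{3/2}}.$$
Extend $F=(F_0,F_1)$ by $F(0,0)=0$. Then $|F|\le K|x|$, and $F$ is continuous. Define
$$D=\{z\ge f(x,y)\},\qquad b=(0,0,-\tfrac12),\qquad\sigma=\begin{pmatrix}1&0\\0&M|x|^\gamma I_3\\F_0&F_1^\top\end{pmatrix}.$$
The matrix $\sigma$ is continuous with linear growth.

**Regularity.** The map $F$ is $C^1$ off the origin, and $F(\lambda x,\lambda^py)=\lambda F(x,y)$ for $\lambda>0$. Hence
$$|\partial_xF|\le K,\qquad|\nabla_yF|\le K(|x|+|y|^{1/p})^{1-p}\le K|y|^{1/p-1}.$$
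The integral of $|y|^{1/p-1}$ along any segment of length $\ell$ is at most $2p\,\ell^{1/p}$. Therefore
$$|F(x,y)-F(x',y')|\le K\big(|x-x'|+|y-y'|^{1/p}\big).$$
By (11), $\sigma$ is locally $\gamma$-Hölder.

The nonconstant entries of $C=\sigma\sigma^\top$ are $M^2|x|^{2\gamma}$, $F_0$, $|F|^2$, and the components of $M|x|^\gamma F_1$. The first three are locally $1/p$-Hölder, by (11) and the last estimate. The map $|x|^\gamma F_1=-M\theta^3y$ is continuous, $C^1$ off the origin, and homogeneous of degree $p$ under the same dilations. Its derivatives in $x$ and $y$ have degrees $p-1$ and $0$, so it is locally Lipschitz. Thus $C$ is locally $1/p$-Hölder.

**A differential inequality.** Off the origin,
$$\partial_x^2f=\theta\big[\mu(\mu-1)-2p^2\theta^2(1-\theta^2)\big]-2\le12\theta-2.$$
In $\mathbb R^3$ we have $\Delta_y(k^2+|y|^2)^{-1/2}=-3k^2(k^2+|y|^2)^{-5/2}$. Taking $k=|x|^p$ gives $|x|^{2\gamma}\Delta_yf=-3\theta^5$. Consequently
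$$\partial_x^2f+M^2|x|^{2\gamma}\Delta_yf\le-2+12\theta-3M^2\theta^5\le-1.\tag{12}$$
The last inequality is clear when $\theta\le1/12$. When $\theta\ge1/12$, it follows from $3M^2\theta^4\ge12$.

**Invariance.** Let $(x_0,y_0,z_0)\in D$, and let $(W^0,W^1)$ be a Brownian motion in $\mathbb R\times\mathbb R^3$. The equation is solved by
$$x_t=x_0+W^0_t,\qquad y_t=y_0+M\int_0^t|x_s|^\gamma\,dW^1_s,$$
$$z_t=z_0-\frac t2+\int_0^tF_0(x_s,y_s)\,dW^0_s+\int_0^tF_1(x_s,y_s)\cdot dW^1_s.$$
Conditionally on $W^0$, the process $y$ is a three-dimensional Brownian motion run with a deterministic clock that is positive for $t>0$. Points are polar in $\mathbb R^3$. So, almost surely, $y_t\ne0$ for all $t>0$.

Itô's formula therefore applies to $f(x_t,y_t)$ on every interval $[t_0,t]$ with $t_0>0$. In $z_t-f(x_t,y_t)$ the stochastic integrals cancel, and the drift is nonnegative by (12). Letting $t_0\to0$ gives
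$$z_t-f(x_t,y_t)\ge z_0-f(x_0,y_0)\ge0.$$
Hence $D$ is invariant.

**Failure of the drift inequality.** Let $u=(0,0,-1)$. On $D$ we have $-z\le-f\le x^2$, so $u\in N^p(0)$. The space $E_0$ is the $x$-axis. Both $f$ and $F$ vanish on this axis. Hence $E_0\subset D$, and $\sigma^\top u=0$ and $Cu=0$ on $E_0$. However, $\langle u,b\rangle=\frac12$. ∎

### Part (b)

Let $S\subset[0,1]$ be the symmetric Cantor set whose $n$-th generation consists of $2^n$ intervals of length $2^{-n/\alpha}$. Let $F$ be its Cantor function, extended by $0$ to the left and by $1$ to the right. Then $F$ is nondecreasing, $\alpha$-Hölder, and locally constant off $S$. It has no finite derivative at any point of $S$, since it increases by $2^{-n}$ across each interval of generation $n$.

Put
$$f(x)=\int_0^xF(s)\,ds,\qquad D=\{(x,z):z\ge f(x)\},\qquad\sigma(x,z)=(1,F(x))^\top.$$
The set $D$ is convex with $C^1$ boundary. Its nonzero normals at $\zeta=(x,f(x))$ are $u=\lambda(F(x),-1)$ with $\lambda>0$. So (T) holds.

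For $w=t\,\sigma(\zeta)\in E_\zeta$,
$$C(\zeta+w)u=\lambda\big(F(x)-F(x+t)\big)\,(1,F(x+t))^\top.$$
Thus $\delta(\zeta,u)$ exists exactly when $x\notin S$, and then it equals $0$. Also $\delta(\cdot,0)=0$. Since $b=0$, statement 2 of Theorem 2 holds.

Any solution starting from $(0,0)\in D$ has $x_t=W_t$ and $\mathbb Ez_t=0$. But $\mathbb Ef(W_t)>0$ for $t>0$, because $f\ge0$ everywhere and $f>0$ on $(0,\infty)$. So $z_t\ge f(x_t)$ cannot hold almost surely, and $D$ is not invariant. ∎
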